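\documentclass[11pt]{article}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fP}{\mathfrak P}
\newcommand{\co}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rmk}{Remark}

\begin{document}
\title{Existence and nonexistence of generalized bent functions in odd dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The existence of generalized bent functions from $\Z_q^n$ to $\Z_q$ (type $[n,q]$) is a long-standing problem when $n$ is odd and $q\equiv2\pmod4$. We settle it for each such $q$ and all sufficiently large $n$: these functions exist if and only if some cyclotomic integer in $\Z[\zeta_q]$ has absolute value $q^{k/2}$ with $k$ odd. For $q=2p^e$ the condition says that $2$ has odd order modulo $p$. We also exclude type $[1,q]$ for every $q\equiv2\pmod 4$, and we give an explicit construction which, together with this, decides all $n$ when $7$ or $15$ divides $q$. Finally, the method produces generalized bent functions from $\Z_2^n$ to $\Z_m$ with $n$ odd and $m\equiv 2\pmod 4$.
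\end{abstract}

\section{Introduction}

Rothaus \cite{Rothaus} introduced bent functions on $\Z_2^n$ and showed that they exist exactly for even $n$. Kumar, Scholtz and Welch \cite{Kumar} extended the notion to functions from $\Z_q^n$ to $\Z_q$. They constructed such generalized bent functions (GBFs) whenever $n$ is even or $q\not\equiv2\pmod4$.

The remaining case has been studied through nonexistence theorems, and the evidence that it contains no GBF at all has been regarded as overwhelming \cite{KUS}. The recent paper \cite{YD} still reports that no example is known. A GBF gives a solution of the norm equation $\gamma\overline\gamma=q^n$ in $\Z[\zeta_q]$, and many of the theorems show that this equation has no solution. Li and Deng \cite{LD} treated a family $q=2p^e$ in the first odd dimension where it does have one. They proved that there is still no GBF, and left all larger dimensions open.

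We show that this failure is confined to small dimensions. If the norm equation is solvable for one odd exponent, then GBFs exist in every large dimension. So the expected nonexistence statement is false for almost all $q$, including every $q$ in the family of Li and Deng.

Section 2 reviews earlier results and states ours. Section 3 proves the main theorem, and Section 4 deals with small dimensions. Section 5 concerns GBFs from $\Z_2^n$ to $\Z_m$, and Section 6 describes what remains open.

\section{Previous Work and Our Main Result}

Put $\zeta_q=\exp(2\pi i/q)$. A map $f:\Z_q^n\to\Z_q$ is a GBF of type $[n,q]$ if
$$F(\lambda)=\sum_{x\in\Z_q^n}\zeta_q^{f(x)-x\cdot\lambda}$$
satisfies $|F(\lambda)|^2=q^n$ for all $\lambda\in\Z_q^n$. Adding $x_{n+1}x_{n+2}$ to $f$ gives a GBF of type $[n+2,q]$. For $n$ odd and $q=2N$ with $N$ odd, the main known results are the following.

\medskip
(1) There is no GBF if $-1$ is a power of $2$ modulo $N$ \cite{Kumar}. Feng \cite{Feng} and Lv--Zhu \cite{LZ}, among others, showed that the norm equation is unsolvable for further $N$ and bounded $n$.

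\medskip
(2) Ikeda \cite{Ikeda}, extending Pei's result for $N=7$ \cite{Pei}, excluded $n=1$ when all prime factors of $N$ are self-conjugate modulo $N$. Ying--Deng \cite{YD} excluded $n=1$ for $N=3^a7^b$.

\medskip
(3) Let $p\equiv7\pmod8$ be a prime such that $2$ has order $\varphi(p^e)/2$ modulo $p^e$. Let $t_p$ be the order of a prime above $2$ in the class group of $\Q(\sqrt{-p})$. Li--Deng \cite{LD} excluded type $[t_p,2p^e]$, extending the case $p=23$ of Jiang--Deng \cite{JD}. Analogues for two primes are in \cite{LL,YD}.

\medskip
(4) Leung--Schmidt \cite{LS} proved that a GBF of type $[n,2p^e]$ requires $n\ne1$, $p\le2^{2n}+2^n+1$ and $\mathrm{ord}_p(2)\le2^{n-1}$. They also proved that $p=7$ if $n=3$, and that $p\in\{7,23,31,73,89\}$ if $n=5$.

\medskip
When the norm equation is solvable for some odd exponent, these results cover only finitely many $n$ for a given $q$. Our main theorem covers all but finitely many.

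\begin{thm}\label{main}
Let $q\equiv2\pmod4$. The following are equivalent.
\begin{enumerate}
\item[(a)] A GBF of type $[n,q]$ exists for some odd $n$.
\item[(b)] A GBF of type $[n,q]$ exists for every sufficiently large $n$.
\item[(c)] There is $\gamma\in\Z[\zeta_q]$ such that $\gamma\overline\gamma$ is a rational integer which divides a power of $q$ and has odd $2$-adic valuation.
\end{enumerate}
\end{thm}

A solution of $\gamma\overline\gamma=q^k$ with $k$ odd satisfies (c), and (a) provides such a solution. So this is also the criterion stated in the abstract.

\begin{cor}\label{cor}
If $2$ has odd order modulo some odd prime factor $p$ of $q$, then GBFs of type $[n,q]$ exist for all large $n$. This holds in particular if $p\equiv7\pmod8$, and hence for a set of $q\equiv2\pmod4$ of relative density one. For $q=2p^e$, a GBF with $n$ odd exists if and only if $\mathrm{ord}_p(2)$ is odd.
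\end{cor}

\begin{proof}
Let $d=\mathrm{ord}_p(2)$. The Gauss sum of a multiplicative character of order $p$ of $\F_{2^d}$ lies in $\Z[\zeta_p]$ and has absolute value $2^{d/2}$. So (c) holds if $d$ is odd. If $d$ is even, then $-1$ is a power of $2$ modulo $p^e$, and (1) applies. For $p\equiv7\pmod8$, the order $d$ divides the odd number $(p-1)/2$. The reciprocals of these primes have divergent sum, which gives the density statement.
\end{proof}

The next two theorems concern small $n$. In both, $q\equiv2\pmod4$.

\begin{thm}\label{explicit}
Let $n\ge3$ be odd. Suppose $2^n=a+b$, where $a,b$ are odd positive integers and every prime factor of $ab$ divides $q$. Then a GBF of type $[n,q]$ exists.
\end{thm}

\begin{thm}\label{non}
Let $f$ be a GBF of type $[n,q]$ and let $\fP$ be a prime of $\Z[\zeta_q]$ above $2$. Then $1\le v_\fP(F(\lambda))\le n-1$ for some $\lambda$. In particular, there is no GBF of type $[1,q]$.
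\end{thm}

Theorem~\ref{non} contains the results in (2). It also contains the theorem of Li--Deng, since for $n=t_p$ the valuation can only be $0$ or $n$ by \cite[Lemma 2]{LD}.

Let $n_0(q)$ be the least odd $n$ for which a GBF of type $[n,q]$ exists. Theorems~\ref{explicit} and~\ref{non}, together with (4) for the last two columns, give the following exact values. For these $q$ the existence problem is solved in every dimension.

\begin{center}
\begin{tabular}{l|cccc}
$q$ & $7\mid q$ & $15\mid q$ & $2\cdot31^e$ & $2\cdot127^e$\\
\hline
$a+b$ & $1+7$ & $3+5$ & $1+31$ & $1+127$\\
$n_0(q)$ & $3$ & $3$ & $5$ & $7$
\end{tabular}
\end{center}

\begin{rmk}\label{ex}
Here is a GBF of type $[3,14]$. Identify $\Z_{14}^3$ with $\Z_2^3\times\Z_7^3$ and label the seven nonzero $v\in\Z_2^3$ as $v_j$, $j\in\Z_7$. Put
$$f(0,x,y,z)=2(x^2+yz),\qquad f(v_j,x,y,z)=2(2jx-j^2+yz)\pmod{14}.$$
Take the Fourier transform in $x$ at the frequency $2j$. The parabola contributes $\sqrt{-7}\,\zeta_7^{-j^2}$. One of its tangent lines contributes $7\zeta_7^{-j^2}$, and the others contribute $0$. Hence $|F(\lambda)|^2=49\,|\sqrt{-7}\pm7|^2=14^3$.
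\end{rmk}

\begin{rmk}
For a Mersenne prime $p=2^n-1$, the case $a=1$, $q=2p$ of Theorem~\ref{explicit} comes from a relative difference set with parameters $(p(p+1),p,p(p+1),p+1)$. T.~Feng \cite{TFeng} constructed relative difference sets with these parameters. We therefore claim no novelty for the underlying object in this special case, although its consequence for GBFs does not seem to have been recorded.
\end{rmk}

\section{Proof of Theorem~\ref{main}}

Clearly (b) implies (a), and (a) implies (c) with $\gamma=F(0)$. Assume (c). Write $q=2N$, and note that $N>1$. Put $K=\Q(\zeta_q)$ and $\co=\Z[\zeta_q]$. Let $\mu_r$ be the group of $r$-th roots of unity, and $\mu=\mu_q$.

The function equal to $\gamma$ at one point and $0$ elsewhere has a Fourier transform of constant absolute value, but its values are not roots of unity. We first convert it into a function with values in $\mu\cup\{0\}$, and then remove the zeros.

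\subsection{Flat functions}

All groups used as domains are finite abelian of exponent dividing $q$, so their characters take values in $\mu$. For $g:X\to\C$ put $\widehat g(\chi)=\sum_xg(x)\overline{\chi(x)}$. We call $g$ \emph{flat of level} $\beta\ne0$ if $\widehat g(\chi)\in\beta\mu$ for all $\chi$. The following rules are immediate from the definition.

\begin{itemize}
\item[(F1)] Flatness and level are preserved if we multiply $g$ by a character or by an element of $\mu$. They are also preserved if we push $g$ forward along an injective affine map, extending by zero.
\item[(F2)] A tensor product of flat functions is flat, and the levels multiply.
\item[(F3)] Let $Y$ be a group and let $g_y$ $(y\in Y)$ be flat of level $\beta$ on $X$. Then $(x,\eta)\mapsto\sum_y\eta(y)g_y(x)$ is flat of level $|Y|\beta$ on $X\times\widehat Y$. Indeed, its transform at $(\chi,y)$ is $|Y|\widehat{g_y}(\chi)$.
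\end{itemize}
Rule (F3) is the principle behind the Maiorana--McFarland construction.

Let $D=\F_2^k$. For a function $g$ on $X\times D$, the vector $g(x)=(g(x,d))_{d\in D}$ is called the \emph{fibre} at $x$. By (F1) we may enlarge $D$, padding all fibres with zeros. The fibres of a tensor product are the tensor products of the fibres. We need one more rule, which follows from (F1) and (F3).

\begin{itemize}
\item[(F4)] Let $g_i$ $(i\in\F_2^l)$ be flat of level $\beta$ on $X\times D$. Then the function $(x,r;i,d)\mapsto(-1)^{r\cdot i}g_i(x,d)$ is flat of level $2^l\beta$ on $(X\times\F_2^l)\times(\F_2^l\times D)$. Its fibre at $(x,r)$ is the concatenation of the vectors $\pm g_i(x)$. We call it the \emph{concatenation} of the $g_i$.
\end{itemize}

\subsection{Acting on each fibre separately}

Let $\cP$ be the group of operators on $\C^D$ generated by $-1$, the translations, and the diagonal operators $Z_b=\mathrm{diag}((-1)^{b\cdot d})$. By (F1), applying one element of $\cP$ to all fibres preserves flatness and level.

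For $I\subseteq\{1,\dots,k\}$, let $H_I$ act on $\C^D=(\C^2)^{\otimes k}$ as $\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ on the factors in $I$ and trivially on the others. Then $H_I^2=1$ and $H_I$ normalizes $\cP$. For a Boolean function $\phi:D\to\F_2$ put
$$\theta_I(\phi)=H_I\,\mathrm{diag}\big((-1)^{\phi(d)}\big)\,H_I .$$
For fixed $I$ these operators form an abelian group $\Theta_I$ of exponent $2$, normalized by $\cP$. Those with $\phi$ affine form a subgroup $\cP_I$ of $\cP$. Let $\cU$ be the group generated by all the $\Theta_I$.

\begin{lem}\label{round}
Let $g$ be flat of level $\beta$ on $X\times D$, and fix $I$. Let $Y$ be an elementary abelian $2$-group and let $P_y\in\cP_I$ for $y\in Y$. For each $x\in X$ let $c_x:Y\to\{\pm1\}$ be any function. Then on some $X'\times D$ there is a flat function of level $2^j\beta$, $j\in\Z$, each of whose nonzero fibres has the form
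$$P\sum_{y\in Y}\eta(y)c_x(y)P_y\,g(x)\qquad(x\in X,\ \eta\in\widehat Y,\ P\in\cP_I).$$
\end{lem}

\begin{proof}
Put $\Omega=Y^X$ and $W=X^{X\times Y}$. For $\omega=(\omega_s)_{s\in X}\in\Omega$, define an affine map $L_\omega:X\to W$ as follows. The $(s,y)$-coordinate of $L_\omega(x)$ is $x-s$ if $y=\omega_s$, and is $0$ otherwise. Then
\begin{equation}\label{sep}
L_\omega(x)=L_{\omega'}(x)\iff\omega_s=\omega'_s\ \text{ for all }s\ne x .
\end{equation}
Define $g_\omega$ on $(X\times W)\times D$ by
$$g_\omega(x,L_\omega(x))=\Big(\prod_{s\in X}c_s(\omega_s)P_{\omega_s}\Big)g(x),$$
all other fibres being zero. The operator in parentheses lies in $\cP$ and does not depend on $x$. So $g_\omega$ is flat of level $\beta$ by (F1).

Apply (F3) to the family $(g_\omega)$. We obtain a flat function of level $|\Omega|\beta$ whose fibre at $(x,z,(\eta_s)_s)\in X\times W\times\widehat\Omega$ is
$$\sum_{\omega:\,L_\omega(x)=z}\ \prod_{s\in X}\eta_s(\omega_s)c_s(\omega_s)P_{\omega_s}\ g(x).$$
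If the sum is not empty, then by \eqref{sep} the $\omega_s$ with $s\ne x$ are fixed, while $\omega_x$ runs over $Y$. Since $\cP_I$ is abelian, the factors with $s\neq x$ can be taken out as one element $P\in\cP_I$.
\end{proof}

The induction in the next proof is modelled on the gate teleportation of Gottesman and Chuang \cite{GC}.

\begin{lem}\label{control}
Let $g$ be flat of level $\beta$ on $X\times D$, and choose any $U_x\in\cU$ for each $x\in X$. Then on some $X'\times D$ there is a flat function of level $2^j\beta$, $j\in\Z$, each of whose nonzero fibres has the form $PU_xg(x)$ with $x\in X$ and $P\in\cP$.
\end{lem}

\begin{proof}
First suppose that $U_x=\theta_I(\phi_x)$ with the same $I$ for all $x$. We prove the claim with $P\in\cP_I$, by induction on the maximum $r$ of the degrees of the $\phi_x$. If $r\le1$, then $U_x\in\cP_I$ and $g$ itself will do.

Let $r\ge2$. Apply Lemma~\ref{round} with
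$$Y=D\times D,\qquad P_{(u,b)}=H_IZ_bH_I,\qquad c_x(u,b)=(-1)^{\phi_x(u)+b\cdot u}.$$
For $\eta(u,b)=(-1)^{a'\cdot u+a\cdot b}$, summing first over $b$ gives
$$\sum_{y}\eta(y)c_x(y)P_y=|D|\,\theta_I(\psi),\qquad\psi(d)=\phi_x(d+a)+a'\cdot(d+a).$$
The function $\phi'=\psi+\phi_x$ has degree at most $r-1$. After division by $|D|$, each nonzero fibre of the new function is therefore of the form $P\theta_I(\phi')U_xg(x)$ with $P\in\cP_I$. Apply the induction hypothesis to the new function, choosing $\theta_I(\phi')$ at this fibre and the identity at zero fibres. As $\Theta_I$ is abelian of exponent $2$, the claim follows.

In general, by inserting identity factors, we find one sequence $I_1,\dots,I_h$ such that $U_x=U_{x,h}\cdots U_{x,1}$ with $U_{x,i}\in\Theta_{I_i}$ for all $x$. Apply the first case $h$ times. At the $i$-th step, at a fibre of the form $PU_{x,i-1}\cdots U_{x,1}g(x)$, choose the operator $PU_{x,i}P^{-1}\in\Theta_{I_i}$.
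\end{proof}

\subsection{The orbits of $\cU$}

For a vector $v=(v_j)$ with entries in $K$, put
$$\Gamma(v)=\sum_jv_j\otimes v_j\in K\otimes_\Q K,\qquad\|v\|^2=\sum_jv_j\overline{v_j}.$$
Both are multiplicative under tensor products of vectors.

\begin{lem}\label{orbit}
Suppose that $\Gamma(v)=\Gamma(v')$ and that the entries of $v$ and of $v'$ span the same $\Z[\frac12]$-module $\Lambda\subset K$. Then for all large $k$, after padding with zeros to vectors in $\C^D$, we have $v'\in\cU v$.
\end{lem}

\begin{proof}
The group $\Theta_\emptyset$ consists of all sign changes. If $\phi$ is the indicator of a point $d$, then $\theta_I(\phi)$ is the reflection in the unit vector $H_Ie_d$. For $I=\{i\}$ and $d_i=1$, this transposes $d$ and its neighbour in direction $i$. Hence $\cU$ contains all signed permutations. For $|I|=2$ and $d=0$, the reflection changes only four coordinates, and on these it sends
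$$(a,b,0,0)\longmapsto\tfrac12(a-b,\ b-a,\ -a-b,\ -a-b).$$
Let $\cM$ be the commutative monoid with generators $[a]$, $a\in\Lambda$, and relations
$$[0]=0,\qquad[-a]=[a],\qquad[a]+[b]=2\Big[\frac{a+b}2\Big]+2\Big[\frac{a-b}2\Big].$$
Put $\alpha=\sum[v_j]$ and $\alpha'=\sum[v'_j]$. Each use of a relation, in either direction, is realized on padded vectors by an element of $\cU$. So it suffices to prove $\alpha=\alpha'$.

The relations give $[a]=4[a/2]$ and
\begin{equation}\label{para}
[a+b]+[a-b]=2[a]+2[b].
\end{equation}
The rule $[a]\mapsto[a/2]$ respects the relations, and so defines an endomorphism of $\cM$ inverse to multiplication by $4$. Thus multiplication by $2$ is bijective on $\cM$ and on its Grothendieck group.

In that group we follow Jordan and von Neumann \cite{JvN} and put $\langle a,b\rangle=\frac14([a+b]-[a-b])$. This is symmetric, $\langle0,b\rangle=0$, and $\langle a,a\rangle=[a]$. By \eqref{para},
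$$\langle a+a',b\rangle+\langle a-a',b\rangle=2\langle a,b\rangle .$$
Taking $a'=a$ shows that the right side equals $\langle2a,b\rangle$. As $\Lambda=2\Lambda$, the form is biadditive. Since $\Lambda$ is free over $\Z[\frac12]$, the group $\Lambda\otimes\Lambda$ embeds in $K\otimes K$. So $\Gamma(v)=\Gamma(v')$ implies that $\alpha$ and $\alpha'$ agree in the Grothendieck group. That is, $\alpha+\kappa=\alpha'+\kappa$ for some $\kappa\in\cM$.

It remains to cancel $\kappa$. Consider the set of $a\in\Lambda$ such that $[a]$ is a summand of some multiple of $\alpha$. By \eqref{para} and $[a]=4[a/2]$, it is a $\Z[\frac12]$-module. It contains the entries of $v$, so it is all of $\Lambda$. The same holds for $\alpha'$. Hence there is a power $L$ of $2$ such that $\kappa$ is a summand of both $L\alpha$ and $L\alpha'$. It follows that $\alpha+L\alpha=\alpha'+L\alpha$, and by iteration $2L\alpha=L\alpha'+L\alpha$. By symmetry $2L\alpha'$ has the same value. Therefore $\alpha=\alpha'$.
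\end{proof}

\subsection{A flat function with values in $\mu\cup\{0\}$}

Put $\Delta=\sum_{\xi\in\mu_N}\xi\otimes\xi$. For $a\in\mu_N$ we have $\Delta\cdot(1\otimes a)=\Delta\cdot(\overline a\otimes1)$, and by linearity this holds for all $a\in K$. Hence
\begin{equation}\label{Delta}
\Delta\cdot\Gamma(v)=\|v\|^2\Delta\qquad\text{whenever }\|v\|^2\in\Q .
\end{equation}
The next two lemmas supply tensor factors that make Lemma~\ref{orbit} applicable. In both, the level is a positive integer dividing a power of $q$.

\begin{lem}\label{sym}
There is a flat function such that, for each of its fibres $u$, the entries of $u$ generate the additive group $\co$, and $\Gamma(u)$ is a positive integer multiple of $\Delta$.
\end{lem}

\begin{proof}
By (F2) it suffices to treat each prime power $p^e\,\|\,N$ separately, with $\co$ and $\Delta$ replaced by $\Z[\zeta]$ and $\Delta_p=\sum_{0\le i<p^e}\zeta^i\otimes\zeta^i$, where $\zeta=\zeta_{p^e}$.

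Choose distinct points $d_0,\dots,d_{p^e-1}$ of some $D$. Define two functions on $\Z_{p^e}\times D$ by
$$a(x,d_j)=\zeta^{jx}\quad(0\le j<p^e),\qquad b(x,d_j)=p\,\zeta^{jx}\quad(p\mid x,\ 0\le j<p^{e-1}),$$
all other values being zero. For either function and each frequency in $x$, exactly one $j$ contributes to the transform, and it contributes $p^e$. So both are flat of level $p^e$.

Take $2^l>p^{2e+1}$. Choose $0\le z<p^e$ such that $t=(2^l+(p-1)z)/p^e$ is an integer. Then $t>pz$. Concatenate $z$ copies of $b$, $t-pz$ copies of $a$, and $t$ copies of $\zeta^ia$ for each $1\le i<p^e$. This is a total of $p^et-(p-1)z=2^l$ functions, so (F4) applies.

Let $u$ be a fibre over $x$. Its entries lie in $\Z[\zeta]$ and include every $\zeta^i$ up to sign. If $p\nmid x$, then $b(x)=0$ and $\Gamma(\zeta^ia(x))=\Delta_p$, so $\Gamma(u)=(p^et-pz)\Delta_p$. If $p\mid x$, then $\zeta^{jx}$ has period $p^{e-1}$ in $j$, so $\Gamma(b(x))=p\,\Gamma(a(x))$. In this case
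$$\Gamma(u)=t\sum_{0\le i<p^e}\Gamma(\zeta^ia(x))=t\,\Delta_p\,\Gamma(a(x))=tp^e\Delta_p.\qedhere$$
\end{proof}

\begin{lem}\label{content}
Let $\fP$ be a prime of $\co$ above a prime $p\mid N$. There is a flat function such that, for each of its fibres $v$, the entries of $v$ generate the ideal $\fP$, and $\|v\|^2\in\Z$.
\end{lem}

\begin{proof}
Zero is a sum of $2$ elements of $\mu$, and also of $p$ elements of $\mu$. So any given element of $\co$ is a sum of exactly $L$ elements of $\mu$ for every large $L$. Choose $Y=\Z_p^l$, $l\geq1$, so large that each member of a finite generating set of $\fP$ is a sum of $|Y|$ elements of $\mu$.

Let $\mathcal F$ be the set of all $u:Y\to\mu$ with $\sum_yu(y)\in\fP$. For $u\in\mathcal F$, the function $g_u(\eta)=\sum_y\eta(y)u(y)$ on $\widehat Y$ is flat of level $|Y|$ by (F3). Since $\eta(y)\equiv1\pmod\fP$, multiplication by a character permutes $\mathcal F$. So the multiset $\{g_u(\eta):u\in\mathcal F\}$ does not depend on $\eta$. Taking $\eta=1$ shows that it generates $\fP$. Averaging over $\eta$ shows that $\sum_u|g_u(\eta)|^2=|\mathcal F||Y|$.

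The constant function $1$ lies in $\mathcal F$, and $g_1$ takes the values $|Y|$ and $0$. Concatenate all the $g_u$, with enough extra copies of $g_1$ to make their number a power of $2$.
\end{proof}

\begin{lem}\label{weigh}
For some $l\ge1$ and some odd $k\ge1$, there is a flat function $A:\Z_q^l\to\mu\cup\{0\}$ whose level $\beta$ satisfies $|\beta|^2=q^k$.
\end{lem}

\begin{proof}
Put $w=\gamma\overline\gamma$ and $R=\co[\frac12]$. Form the tensor product of the following flat functions:
\begin{itemize}
\item the constant $\gamma$ on the trivial group;
\item for each prime $\fP\nmid2$, as many copies of the function of Lemma~\ref{content} as the exponent of $\fP$ in $(\overline\gamma)$ (these primes divide $N$ by (c));
\item the function of Lemma~\ref{sym}.
\end{itemize}
Each fibre has the form $v\otimes u$, where $u$ is as in Lemma~\ref{sym}, the entries of $v$ generate the ideal $wR$ of $R$, and $\|v\|^2$ is a positive integer. So the entries of $v\otimes u$ span $wR$ over $\Z[\frac12]$. By \eqref{Delta}, $\Gamma(v\otimes u)$ is a positive integer multiple of $\Delta$.

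Divide the function by $w$. Now the entries of each fibre span $R$, and $\Gamma=\rho\Delta$ with $0<\rho\in R\cap\Q=\Z[\frac12]$. The number $\rho$ may depend on the fibre. After multiplying the function by a power of $2$, we may assume that every $\rho$ is an integer.

The vector that lists each element of $\mu_N$ exactly $\rho$ times has the same $\Gamma$ and the same span. By Lemma~\ref{orbit}, after enlarging $D$, each fibre is sent by some element of $\cU$ to a vector with entries in $\mu\cup\{0\}$. Elements of $\cP$ are signed permutations, so Lemma~\ref{control} gives a flat function with values in $\mu\cup\{0\}$.

Its level is $\beta=r\gamma$, where $r$ is a rational number whose numerator and denominator divide a power of $q$. By Parseval's identity, $|\beta|^2=r^2w$ is the size of the support. So it is an integer dividing a power of $q$, with odd $2$-adic valuation.

The function $(-1)^{xy}$ on $\Z_2^2$ is flat of level $2$. For $p\mid N$, the function $\zeta_p^{x^2}$ on $\Z_p$ is flat, with a level of absolute value $\sqrt p$. Tensoring with these, we reach $|\beta|^2=q^k$ with $k$ odd. Finally, embed the domain in some $\Z_q^l$ and use (F1).
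\end{proof}

\subsection{Removing the zeros}

The packing of a Cartesian power used below is in the spirit of \cite{GLT}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $A$, $\beta$, $k$, $l$ be as in Lemma~\ref{weigh}. Put $G=\Z_q^l$, and identify powers of $\Z_q$ with their duals by the dot product. The support $S$ of $A$ has size $s=q^k$. The function $B=\widehat A/\beta$ takes values in $\mu$, and $\widehat B(x)=|G|A(-x)/\beta$.

Put $M=G^r$, with $r$ so large that $(1-s/|G|)^r\le\frac12$ and $2s$ divides $|M|$. Let $G_i\subset M$ be the $i$-th coordinate axis, and let $S_i\subset G_i$ be the copy of $S$ on it. At least half of the points of $M$ have a coordinate in $S$. Sorting these points by the first such coordinate partitions them into translates of the sets $S_i$. Hence there is a set $\Pi\subset M$ of size $|M|/2$ that is a disjoint union of $|M|/(2s)$ translates of sets $S_i$.

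Put $C=\Z_q^k$ and $E=M\times M\times C$, so that $|E|=|M|^2s$. Define functions on $E$ by
$$A_i(x,y,z)=A(x_i)\quad\text{if }x\in G_i,\ z=0,\qquad\quad B_i(x,y,z)=B(y_i)\quad\text{if }x=0,$$
all other values being zero. Their nonzero values lie in $\mu$. The supports of these functions and of their transforms are as follows.
\begin{center}
\begin{tabular}{c|cc}
& support & support of the transform\\
\hline
$A_i$ & $S_i\times M\times\{0\}$ & $M\times\{0\}\times C$\\
$B_i$ & $\{0\}\times M\times C$ & $M\times(-S_i)\times\{0\}$
\end{tabular}
\end{center}
On these sets we have
$$|\widehat{A_i}|=\sqrt s\cdot|M|=|E|^{1/2},\qquad|\widehat{B_i}|=|G|^{r-1}\cdot\frac{|G|}{\sqrt s}\cdot s=|E|^{1/2}.$$
By translating a function and multiplying it by a character, we can translate its two supports independently.

The set $\Pi\times M\times C$ is a disjoint union of $|M|/2$ translates of supports of functions $A_i$. Place the corresponding $A_i$ on each translate. Move the transforms of these $|M|/2$ functions onto the $|M|/2$ sets $M\times\{y\}\times C$ with $y\notin-\Pi$, one on each.

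Similarly, $M\times(-\Pi)\times C$ is a disjoint union of $|M|/2$ translates of supports of transforms $\widehat{B_i}$. Place the corresponding $\widehat{B_i}$ on each translate. Move these $|M|/2$ functions $B_i$ onto the sets $\{x\}\times M\times C$ with $x\notin\Pi$, one on each.

The supports of the resulting $|M|$ functions partition $E$, and so do the supports of their transforms. Their sum therefore takes values in $\mu$, and its transform has absolute value $|E|^{1/2}$ everywhere. It equals $\zeta_q^f$ for a GBF $f$ of type $[2lr+k,q]$, and $2lr+k$ is odd. All larger odd dimensions follow by adding two variables at a time. Even dimensions are covered by \cite{Kumar}.
\end{proof}

\section{Proofs of Theorems~\ref{explicit} and~\ref{non}}

We keep the notation $q=2N$, $\co$, $\mu$, and write $\Z_q^n=V\times H$ with $V=\Z_2^n$ and $H=\Z_N^n$. Call a function $h:X\to\mu$ \emph{bent} if $|\widehat h|^2=|X|$ everywhere. The first proof assembles functions with disjoint spectra, as in the building sets of Davis and Jedwab \cite{DJ}.

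\begin{proof}[Proof of Theorem~\ref{explicit}]
For odd $c$ put $c^*=(-1)^{(c-1)/2}c$. We call a subgroup $U$ of order $c$ \emph{admissible} for a function $h$ if, for every $\chi\in\widehat U$, the function
$$h_\chi(x)=\frac1{\sqrt{c^*}}\sum_{u\in U}h(x+u)\overline{\chi(u)}$$
takes values in $\mu$. Admissibility is preserved by products of groups and tensor products of functions, and the trivial subgroup is admissible for every $\mu$-valued function. Note that $\widehat{h_\chi}(\psi)=\pm\sqrt{c^*}\,\widehat h(\psi)$ if $\psi|_U=\chi$, and $\widehat{h_\chi}(\psi)=0$ otherwise.

We claim that some bent $h:H\to\mu$ has admissible subgroups $U_a$ and $U_b$ of orders $a$ and $b$. Since $a$ and $b$ are coprime, it suffices to consider each $p^e\,\|\,N$ separately. We need a bent function on $\Z_{p^e}^n$ with an admissible subgroup of order $p^j$, where $p^j\,\|\,ab$. Here $j\le n-1$, because $p^j<2^n$. We use Gauss's evaluation $\sum_{t\in\Z_c}\zeta_c^{t^2+lt}\in\sqrt{c^*}\mu_c$, valid for odd $c$ and all $l$.

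If $e=1$, take $\zeta_p^{x_1^2+\dots+x_n^2}$ and the span of the first $j$ coordinates. If $e\ge2$ and $0\le i\le2$, consider the function on $\Z_{p^e}^2$ given by
$$(x,y)\longmapsto\zeta_{p^e}^{xy}\,\zeta_{p^i}^{t^2},\qquad y=y_0+p^{e-i}t,\quad0\le y_0<p^{e-i}.$$
It is bent, as one sees by summing over $x$ first. The subgroup $\{0\}\times p^{e-i}\Z_{p^e}$, of order $p^i$, is admissible for it. Take the tensor product of $(n-1)/2$ such functions, with the numbers $i$ adding up to $j$, and of $\zeta_{p^e}^{x^2}$ in the last variable. This proves the claim.

The characters of $U_a$ and of $U_b$ give $a+b=2^n$ functions $h_\chi$. Assign them bijectively to the points $v\in V$, and let $g(v,\cdot)$ be the function assigned to $v$. For each $\psi\in\widehat H$, exactly one function from each of the two families has a nonzero transform at $\psi$. Hence
$$\widehat g(\lambda,\psi)=\big(\pm\sqrt{a^*}\pm\sqrt{b^*}\big)\,\widehat h(\psi).$$
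Since $4\mid a+b$, one of the square roots is real and the other is purely imaginary. Thus $|\widehat g|^2=(a+b)N^n=q^n$.
\end{proof}

The next proof replaces the partition arguments of \cite{Ikeda,JD,LD} by a single parity count.

\begin{proof}[Proof of Theorem~\ref{non}]
For $\psi\in\widehat H$ and $v\in V$, put $a_\psi(v)=\sum_{x\in H}\zeta_q^{f(v,x)}\overline{\psi(x)}$. By Parseval's identity, $\sum_\psi a_\psi(0)\overline{a_\psi(0)}=|H|^2$, which is odd. So we can fix $\psi$ such that neither $a_\psi(0)$ nor $\overline{a_\psi(0)}$ lies in $\fP$.

Let $A=\sum_va_\psi(v)\,v$ in the group ring $\co[V]$, and let $\overline A$ be obtained by conjugating its coefficients. The characters of $V$ are real, and their values at $A$ are values of $F$. Hence $A\overline A=q^n$.

Let $F_0=\sum_va_\psi(v)$, which is one of the values $F(\lambda)$. Since $V$ has exponent $2$, we have $A^2\equiv F_0^2\pmod2$. Therefore
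$$F_0^2\,\overline A\equiv A^2\overline A=q^nA\equiv0\pmod2 .$$
The coefficient of the identity gives $F_0^2\,\overline{a_\psi(0)}\in2\co$, and conjugation gives $\overline{F_0}^{\,2}a_\psi(0)\in2\co$. So both $F_0$ and $\overline{F_0}$ lie in $\fP$. As $2$ is unramified in $K$, their valuations at $\fP$ add up to $n$.
\end{proof}

\section{GBF From $\Z_2^n$ to $\Z_m$}

A map $f:\Z_2^n\to\Z_m$ is called a GBF if the Fourier transform of $\zeta_m^f$ has absolute value $2^{n/2}$ everywhere. For $n$ odd and $m\equiv2\pmod4$, nonexistence results appear in \cite{LD,LFF,LW}, and we know of no earlier example. The proof of Theorem~\ref{non}, with $H$ trivial, applies to these functions as well. In the other direction we have the following.

\begin{thm}\label{second}
Let $m$ be even, with coprime odd divisors $N_1$ and $N_2$. Suppose that each ring $\Z[\zeta_{N_i}]$ contains an element $\gamma_i$ such that $\gamma_i\overline{\gamma_i}$ is an odd power of $2$. Then GBFs from $\Z_2^n$ to $\Z_m$ exist for all sufficiently large $n$.
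\end{thm}

For example, $m=210$ qualifies, with $\gamma_1=1+\sqrt{-7}$ and $\gamma_2=\sqrt{-3}+\sqrt5$.

\begin{proof}
In this proof, ``flat of level $\beta$'' means only that $|\widehat g|=|\beta|$ everywhere. Rules (F1)--(F4) and Lemmas~\ref{round} and~\ref{control} hold with the same proofs. Starting from elementary abelian $2$-groups, they produce only such groups. We use Lemma~\ref{orbit} with $K=\Q(\zeta_m)$.

After scaling by powers of $2$, assume $|\gamma_1|^2=|\gamma_2|^2=w$. Choose positive integers $x_1,x_2$ such that $x_1N_1+x_2N_2$ is a power of $2$. Concatenate the constants $\gamma_i\xi$ for $i=1,2$ and $\xi\in\mu_{N_i}$, each taken $x_i$ times. By \eqref{Delta}, applied to each $N_i$, every fibre has the same $\Gamma$ as the vector that lists $\mu_{N_1}$ exactly $wx_1$ times and $\mu_{N_2}$ exactly $wx_2$ times. The two vectors also have the same span, since $\gamma_i$ is a unit of $\Z[\frac12][\zeta_{N_i}]$. Lemmas~\ref{orbit} and~\ref{control} now give a function $g$ with values in $\mu_m\cup\{0\}$ and $|\widehat g|^2=2^l$, where $l$ is odd. Its support $S$ has size $2^l$.

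Embed the domain of $g$ in the additive group of $\F_Q$, where $Q=2^r$ and $r$ is odd. Put $U=\F_2^{r-l}$. Since $r-l$ is even, there is a bent function $h:U\to\{\pm1\}$. For each $s\in\F_Q$, choose a map $b_s:\F_Q\times U\to\F_Q$ that is bijective on $(s+S)\times U$. Let $Y$ be the group of triples $y=(a,u_0,\omega)$ with $a\in\F_Q$, $u_0\in U$, and $\omega\in\F_Q^{\F_Q}$ satisfying $\sum_s\omega_s=0$. Let $g_y$ be the push-forward of $g(x+a)h(u)$ along the affine injection
$$(x,u)\longmapsto\Big(x,\ u,\ \big((x+s)\omega_s+b_s(a,u_0)\big)_{s\in\F_Q}\Big).$$
Then $|\widehat{g_y}|^2=Q$.

Each point $(x,u,(z_s)_s)$ lies in the support of exactly one $g_y$. Indeed, the conditions $a\in x+S$ and $b_x(a,u_0)=z_x$ determine $(a,u_0)$. The coordinates $z_s$ with $s\ne x$ then determine these $\omega_s$, and the sum condition determines $\omega_x$.

So (F3) gives a flat function with values in $\mu_m$ on an elementary abelian $2$-group. By Parseval's identity this group has order $|Y|^2Q$, an odd power of $2$. Tensoring with $(-1)^{xy}$ gives all larger odd $n$, and Boolean bent functions give all even $n$.
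\end{proof}

\section{Conclusion and future work}

For $q\equiv2\pmod4$, the norm equation is the only obstruction to GBFs that persists in all odd dimensions. When it is absent, the odd dimensions admitting a GBF are exactly those with $n\ge n_0(q)$, where $3\le n_0(q)<\infty$.

We have not determined $n_0(q)$ in general. The proof of Theorem~\ref{main} is constructive, but each use of Lemma~\ref{round} enlarges the dimension exponentially, so the resulting bound is enormous. For $q=2p^e$, the first case that our results and (4) leave undecided is type $[5,46]$. For GBFs from $\Z_2^n$ to $\Z_m$ with $m$ even, we do not know whether a single element $\gamma$ suffices in Theorem~\ref{second}; the case $m=14$ is a natural test.

\begin{thebibliography}{99}

\bibitem{DJ} Davis J.A., Jedwab J.: A unifying construction for difference sets. J. Comb. Theory Ser. A \textbf{80}, 13--78 (1997).

\bibitem{Feng} Feng K.: Generalized bent functions and class group of imaginary quadratic fields. Sci. China Ser. A \textbf{44}, 562--570 (2001).

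\bibitem{TFeng} Feng T.: Relative $(pn,p,pn,n)$-difference sets with $\gcd(p,n)=1$. J. Algebraic Combin. \textbf{29}, 91--106 (2009).

\bibitem{GC} Gottesman D., Chuang I.L.: Demonstrating the viability of universal quantum computation using teleportation and single-qubit operations. Nature \textbf{402}, 390--393 (1999).

\bibitem{GLT} Gruslys V., Leader I., Tan T.S.: Tiling with arbitrary tiles. Proc. London Math. Soc. \textbf{112}, 1019--1039 (2016).

\bibitem{Ikeda} Ikeda M.: A remark on the non-existence of generalized bent functions. Lect. Notes Pure Appl. Math. \textbf{204}, 109--119 (1999).

\bibitem{JD} Jiang Y., Deng Y.: New results on nonexistence of generalized bent functions. Des. Codes Cryptogr. \textbf{75}, 375--385 (2015).

\bibitem{JvN} Jordan P., von Neumann J.: On inner products in linear, metric spaces. Ann. of Math. \textbf{36}, 719--723 (1935).

\bibitem{Kumar} Kumar P.V., Scholtz R.A., Welch L.R.: Generalized bent functions and their properties. J. Comb. Theory Ser. A \textbf{40}, 90--107 (1985).

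\bibitem{LS} Leung K.H., Schmidt B.: Nonexistence results on generalized bent functions $\Z_q^m\to\Z_q$ with odd $m$ and even $q$. J. Comb. Theory Ser. A \textbf{163}, 1--33 (2019).

\bibitem{LW} Leung K.H., Wang Q.: New nonexistence results on $(m,n)$-generalized bent functions. arXiv:1908.00842.

\bibitem{LD} Li J., Deng Y.: Nonexistence of two classes of generalized bent functions. arXiv:1507.06886.

\bibitem{LFF} Liu H., Feng K., Feng R.: Nonexistence of generalized bent functions from $\Z_2^n$ to $\Z_m$. arXiv:1507.05751.

\bibitem{LL} Lv C., Li J.: On the non-existence of certain classes of generalized bent functions. arXiv:1604.04826.

\bibitem{LZ} Lv C., Zhu Y.: Nonexistence of generalized bent functions and the quadratic norm form equations. arXiv:1804.01292.

\bibitem{Pei} Pei D.: On nonexistence of generalized bent functions. Lect. Notes Pure Appl. Math. \textbf{141}, 165--172 (1993).

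\bibitem{Rothaus} Rothaus O.S.: On ``bent'' functions. J. Comb. Theory Ser. A \textbf{20}, 300--305 (1976).

\bibitem{KUS} Schmidt K.-U.: Highly nonlinear functions. Des. Codes Cryptogr. \textbf{74}, 665--672 (2015).

\bibitem{YD} Ying S., Deng Y.: Nonexistence of certain classes of generalized bent functions: Revisiting the element partition method. arXiv:2605.13558, version of 13 May 2026.

\end{thebibliography}
\end{document}
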